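# Higher-Dimensional Digital Chaotic Systems That Are Chaotic for Every Key: An Exact Criterion and Sharp Time Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-dimensional digital chaotic system (HDDCS) on $n$ bits is chaotic in Devaney's sense when its state network is strongly connected. This hypothesis concerns $2^n$ states, and the known bound on the resulting topological mixing time is also $2^n$. This paper removes the hypothesis for systems built around an arbitrary permutation of the states, regarded as a key. We determine exactly which output stages give chaos for every key. One of them replaces each zero block of $b$ bits by ones. With $r$ such blocks, the largest diameter of the state network over all keys is $\Theta(2^b\log 2r)$. For $b=2$, the bound $2^n$ drops to $2\lfloor\log_2n\rfloor+2$, which is within a factor of two of the truth. Moreover, for all but an exponentially small fraction of affine keys, the invariant distribution of this system is exponentially close to uniform and is approached in $\frac14\log_2n+O(1)$ steps.

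## I. Introduction

Chaotic maps lose much of their complexity in finite precision. Every orbit becomes eventually periodic, and short cycles often attract most states [1], [2]. One remedy is to let an external random sequence choose the bits that are updated at each step [3]. Wang *et al.* [4] extended this idea to $m$ variables of $N$ bits each. Their main result is that the resulting HDDCS satisfies Devaney's definition of chaos if its state network is strongly connected. Their three-dimensional circuit already has $2^{96}$ states, so the hypothesis cannot be tested by search.

Several methods for obtaining strong connectivity are known. For single-bit updates, Bahi *et al.* [5] showed that it is equivalent to chaos. They also gave a sufficient condition, which excludes all feedback cycles through two or more bits. Contassot-Vivier *et al.* [6] deleted a Hamiltonian cycle from the cube and bounded the mixing time of the resulting single-bit walk. The closest work is that of Wang, Yu, Guyeux and Wang [7]. They proved that a strongly connected HDDCS is topologically mixing, with a waiting time of $2^{mN}$ steps. They also designed examples by loop-state contraction, using bitwise operations under which different bit positions do not interact. None of these methods admits an arbitrary nonlinear bijection, such as a discretized Hénon map or a block cipher, as the core of the system.

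In this paper, the core is any permutation $\pi$, followed by a fixed output stage $\rho$. Theorem 1 gives a necessary and sufficient condition on $\rho$ for chaos under every $\pi$. It is best possible in the sense of Chvátal's degree condition for Hamiltonian cycles [8]. Theorem 2 finds the worst-case time scale of this chaos for a family of simple output stages. Theorem 3 adds a statistical guarantee for almost every key.

The first proof uses the known sandwich lemma [9], [10] and Hall's theorem [11]. Bijective maps $x\mapsto x\oplus F(x)$ occur in the study of unique sink orientations and Boolean fixed points [12], [13]. There bijectivity is required on every subcube, whereas here it is needed only globally. Lemma 3 adapts a classical inequality for monotone events [14]. Theorem 3 is related in spirit to the acceleration of Markov chains by permutations [15], [16], although here the permutation selects the movable bits and does not move the state.

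Section II describes the systems and their state networks. Section III proves the criterion and the diameter bounds. Section IV treats the invariant distribution. Section V gives a 96-bit design, and Section VI concludes.

## II. Design of Keyed HDDCS

### A. Description of the system

Concatenate the $m$ variables into $x\in\mathbb B^n$, where $\mathbb B=\{0,1\}$ and $n=mN$. Concatenate the control words at time $t$ into $s^t\in\mathbb B^n$. For $F:\mathbb B^n\to\mathbb B^n$, the HDDCS of [4] copies $F(x)$ into the bits selected by $s^t$. Equivalently,

$$x^t=x^{t-1}\oplus\big(s^t\wedge D(x^{t-1})\big),\qquad D(x)=x\oplus F(x).\tag{1}$$

Let $\Sigma$ be the set of control sequences and $\mathcal E=\Sigma\times\mathbb B^n$. The map $G_F:\mathcal E\to\mathcal E$ performs one step of (1) and shifts the control sequence.

For $E\in\mathcal E$, let $V_k(E)$ be the set of points with the same state and the same first $k$ control vectors as $E$. These sets form a base for the metric topology of [4], and each has diameter at most $m2^{-Nk}$ [4, Lemma 1].

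A *keyed HDDCS* is defined by

$$F(x)=x\oplus\rho(\pi(x)),\tag{2}$$

where the *key* $\pi$ is a permutation of $\mathbb B^n$ and the *output stage* $\rho:\mathbb B^n\to\mathbb B^n$ is any map. Every $F$ has this form, with $\pi$ the identity and $\rho=D$. Varying $\pi$ produces exactly the systems whose maps $D$ take the same values with the same multiplicities.

For $n=br$, split a vector into $r$ blocks of $b$ bits. The *guard* $\rho_b$ replaces every all-zero block by an all-one block and leaves the other blocks unchanged.

### B. Comparison with earlier designs

| Work | Bits updated | Source of strong connectivity |
|---|---|---|
| [4] | any subset | hypothesis, checked on a 16-state example |
| [5] | one | search, or no feedback cycle through two or more bits |
| [6] | one | cube with a Hamiltonian cycle removed |
| [7] | any subset | loop-state contraction for bitwise functions |
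| This paper | any subset | a condition on $\rho$ alone, valid for every permutation $\pi$ |

### C. Network analysis of the state space

Write $u\preceq d$ if $u_i\le d_i$ for all $i$. Let ${\downarrow}Y$ and ${\uparrow}Y$ be the sets of vectors below and above some member of $Y$, respectively. A *down-set* satisfies $Y={\downarrow}Y$, and an *up-set* satisfies $Y={\uparrow}Y$.

By (1), the successors of $x$ in the state network form the subcube

$$C(x)=x\oplus{\downarrow}D(x),$$

which contains $x$. Put $S^+=\bigcup_{x\in S}C(x)$, and call $S$ *closed* if $S^+=S$. The network is strongly connected exactly when $\varnothing$ and $\mathbb B^n$ are its only closed sets.

The first lemma restates the arguments of [4], [5], [7], keeping track of the diameter.

**Lemma 1.** *The map $G_F$ is Devaney chaotic if and only if its network is strongly connected. In that case, let $\Delta$ be the diameter of the network. Then $k+\Delta$ is the least $t\ge k$ such that $G_F^t(V_k(E))=\mathcal E$ for all $E$. Moreover, every $V_k(E)$ contains a periodic point of period at most $k+\Delta$.*

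*Proof.* A nonempty proper closed set $S$ gives an invariant set $\Sigma\times S$ that is open and has a nonempty open complement. This rules out transitivity.

Now assume strong connectivity. We have $G_F^k(V_k(E))=\Sigma\times\{x^k\}$, and zero controls show that every state occurs as some $x^k$. After $j$ further steps, the image is $\Sigma$ times the set of states within distance $j$ of $x^k$. This proves the statement about $t$, and hence transitivity. For a periodic point, extend the $k$ prescribed controls by $\Delta$ controls that return to the initial state, and repeat this word forever. Sensitivity follows from [17]. ∎

The next lemma bounds the growth of a set using only the values of $D$ on it.

**Lemma 2.** *For every $F$ and every $S\subseteq\mathbb B^n$, we have $|S^+|\ge|{\downarrow}D(S)|$.*

*Proof.* For $Y\subseteq\mathbb B^n$, let $\operatorname{dir}Y$ be the set of $d$ such that $x\oplus{\downarrow}d\subseteq Y$ for some $x$. Clearly ${\downarrow}D(S)\subseteq\operatorname{dir}S^+$. It therefore suffices to have $|\operatorname{dir}Y|\le|Y|$. This is one half of the sandwich lemma [9], [10], whose short proof we recall.

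The case $n=0$ is trivial. For $n\ge1$, let $Y_0,Y_1\subseteq\mathbb B^{n-1}$ be the sections of $Y$ in the last coordinate. If $(d,1)\in\operatorname{dir}Y$, then $d\in\operatorname{dir}(Y_0\cap Y_1)$. If $(d,0)\in\operatorname{dir}Y$, then $d\in\operatorname{dir}(Y_0\cup Y_1)$. By induction,

$$|\operatorname{dir}Y|\le|Y_0\cap Y_1|+|Y_0\cup Y_1|=|Y|.\qquad∎$$

## III. Chaotic Performance of Keyed HDDCS

### A. Chaos for every key

**Theorem 1.** *For $\rho:\mathbb B^n\to\mathbb B^n$, the following are equivalent.*

*(a) System (2) is Devaney chaotic for every permutation $\pi$.*

*(b) $|\rho^{-1}(A)|<|A|$ for every down-set $A$ other than $\varnothing$ and $\mathbb B^n$.*

*(c) Some permutation $\phi$ satisfies $\rho(\phi(\mathbf 0))=\mathbf 1$ and $\rho(\phi(y))\succeq y$ for all $y$.*

*Proof.* (b)⇒(a). Suppose that some key has a nonempty proper closed set $S$. Put $A={\downarrow}D(S)$. Lemma 2 gives $0<|A|\le|S|<2^n$. Since $\pi(S)\subseteq\rho^{-1}(A)$, we get $|\rho^{-1}(A)|\ge|S|\ge|A|$, contradicting (b). Lemma 1 now gives (a).

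(a)⇒(b). Suppose (b) fails. Choose a nonempty proper down-set $A$ that is minimal under inclusion subject to $|\rho^{-1}(A)|\ge|A|$. For nonempty $Z\subseteq A$, put $B=A\cap{\uparrow}Z$. Then $A\setminus B$ is a strictly smaller down-set, possibly empty, so $|\rho^{-1}(A\setminus B)|\le|A\setminus B|$. Subtraction gives

$$|\rho^{-1}(B)|\ge|B|\ge|Z|.$$

By Hall's theorem, there is an injection $\pi:A\to\mathbb B^n$ with $x\preceq\rho(\pi(x))$ and $\rho(\pi(x))\in A$ for all $x\in A$. Extend it to a permutation. For $x\in A$, the relation $x\preceq D(x)$ gives $C(x)={\downarrow}D(x)\subseteq A$. Thus $A$ is closed, and this key is not chaotic.

(c)⇒(b). If $A$ is a nonempty proper down-set, then $\mathbf 0\in A$ and $\mathbf 1\notin A$. Hence $\rho(\phi(y))\in A$ forces $y\in A\setminus\{\mathbf 0\}$.

(b)⇒(c). Put $y^*=y$ for $y\ne\mathbf 0$, and $\mathbf 0^*=\mathbf 1$. For nonempty $Z$, the up-set $B={\uparrow}\{y^*:y\in Z\}$ is nonempty and omits $\mathbf 0$. Applying (b) to its complement gives $|\rho^{-1}(B)|\ge|B|+1\ge|Z|$. Hall's theorem yields a permutation $\phi$ with $\rho(\phi(y))\succeq y^*$ for all $y$. ∎

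**Corollary 1.** *Every guard $\rho_b$ gives a chaotic system for every key. In particular, take any permutation of $\mathbb B^n$, change its single value $\mathbf 0$ to $\mathbf 1$, and use the result as $D$. This gives $(2^n)!/2$ distinct chaotic systems.*

*Proof.* Condition (c) holds with $\phi$ the identity. For $b=n$, two distinct keys give the same $D$ only if they differ by exchanging the values $\mathbf 0$ and $\mathbf 1$. ∎

Two remarks delimit the theorem.

- The multi-bit update of HDDCS is essential. Suppose that only controls of weight at most $k<n$ are allowed, and take $D=\rho_n$. No orbit then leaves the Hamming ball of radius $k$ about $\mathbf 0$.
- For one fixed key, (b) is sufficient but not necessary. The two-dimensional example of [4] is chaotic, yet one bit of its $D$ vanishes on half of the states, which violates (b).

### B. The time scale of chaos

Fix $b\ge2$, and put $M=2^b$ and $\rho=\rho_b$. Let $\Delta(b,r)$ be the largest diameter of the network over all keys. Let $\mu$ be the uniform distribution, and let $\nu$ be its image under $\rho$. We use the same letters for any number of blocks. Both are product distributions over the blocks.

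**Lemma 3.** *Suppose that $K,\gamma\ge1$ satisfy*

$$a-1/M\le Ka^\gamma\qquad(0\le a\le1).\tag{3}$$

*Then $\nu(A)\le K^r\mu(A)^\gamma$ for every down-set $A$, and $\mu(B)\le K^r\nu(B)^\gamma$ for every up-set $B$. Consequently, for every key and every set $S$,*

$$\mu(S)\le K^r\mu(S^+)^\gamma,\qquad 1-\mu(S^+)\le K^r\big(1-\mu(S)\big)^\gamma.\tag{4}$$

*Proof.* Let $r=1$. For nonempty proper $A$ and $B$, we have $\nu(A)=\mu(A)-1/M$ and $\mu(B)=\nu(B)-1/M$, so (3) applies. The empty and full sets are covered by $K\ge1$.

For $r>1$, let $A_z$ be the section of $A$ with first block $z$, and put $f(z)=\mu(A_z)$. Induction gives

$$\nu(A)\le K^{r-1}\sum_z\nu(z)f(z)^\gamma.$$

Each set $\{f>u\}$ is a down-set of $\mathbb B^b$. By Minkowski's integral inequality and the case $r=1$,

$$\Big(\sum_z\nu(z)f(z)^\gamma\Big)^{1/\gamma}\le\int_0^1\nu(f>u)^{1/\gamma}\,du\le K^{1/\gamma}\int_0^1\mu(f>u)\,du=K^{1/\gamma}\mu(A).$$

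This proves the bound for down-sets. Exchanging $\mu$ and $\nu$ proves it for up-sets.

Finally, take $A={\downarrow}D(S)$. Then $\mu(S)\le\nu(A)$ because $\pi$ is a permutation, and $\mu(A)\le\mu(S^+)$ by Lemma 2. Applying the two bounds to $A$ and its complement gives (4). ∎

For the lower bounds, identify vectors with integers in binary notation. The Gray code $g(j)=j\oplus\lfloor j/2\rfloor$ is a linear bijection of $\mathbb B^n$. It preserves the position of the leading one and commutes with deleting low-order bits. Call $g^{-1}(x)$ the *rank* of $x$.

**Lemma 4.** *If $j\le d$, every state in $g(j)\oplus{\downarrow}d$ has rank at most $j+3(d-j)$. If also $d-j\le1$, its rank is at most $d$.*

*Proof.* Let $\mathbf 0\ne u\preceq d$. The state $g(d)\oplus u$ has rank $d\oplus g^{-1}(u)$. This rank first differs from $d$ at the leading one of $u$, where $d$ has a one. It is therefore less than $d$. For $d\ge1$, the vector $g(d)\oplus g(d-1)$ is the lowest one of $d$. Hence $g(d-1)\oplus{\downarrow}d=g(d)\oplus{\downarrow}d$, and the second statement follows.

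In general, take the least $\ell\ge0$ with $2^\ell\ge d-j$, and delete the lowest $\ell$ bits. The truncations of $d$ and $j$ differ by at most one. By the second statement, every rank $j'$ in question satisfies $\lfloor j'/2^\ell\rfloor\le\lfloor d/2^\ell\rfloor$. Thus $j'\le d+2^\ell-1\le d+2(d-j)$. ∎

**Theorem 2.** *Uniformly in $b\ge2$ and $r\ge1$,*

$$\Delta(b,r)=\Theta(2^b\log 2r).$$

*More precisely, put $k_*=\min(r,\lfloor M/48\rfloor)$. Let $\gamma_0=2$ if $b=2$, and $\gamma_0=1+e/M$ otherwise. Then*

$$\max\Big\{\frac M4\ln\Big(1+\frac{2r}M\Big),\ \frac M{48}\ln(1+k_*)\Big\}\le\Delta(b,r)\le\frac M2+2\lfloor\log_{\gamma_0}2r\rfloor.\tag{5}$$

*At the two extreme block sizes, $\Delta(n,1)=2^n-1$ and*

$$\lfloor\log_2n\rfloor+1\le\Delta(2,n/2)\le2\lfloor\log_2n\rfloor+2.\tag{6}$$

*Proof. Upper bound.* We use two choices of constants in (3).

First, for an integer $2\le k\le M/4$, take

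$$\gamma=\frac k{k-1},\qquad K=\frac{k-1}M\Big(\frac Mk\Big)^{\gamma}.$$

The line $a-1/M$ is tangent to the convex function $Ka^\gamma$ at $a=k/M$, so (3) holds. Also $K\ge\frac{k-1}k4^{1/(k-1)}\ge1$, since $4^u\ge1+u$ for $u\ge0$.

Second, take $K=1$ and $\gamma=\gamma_0$. For $b=2$, (3) reads $(a-\frac12)^2\ge0$. For $b>2$, it follows from $a^{1+e/M}\ge a-\frac eM a\ln\frac1a\ge a-\frac1M$.

Consider any sequence with $a_0\ge M^{-r}$ that satisfies $a_t\le K^ra_{t+1}^\gamma$ for all these choices. By the first choice,

$$a_t\ge\Big(\frac{k-1}M\Big)^r\quad\text{implies}\quad a_{t+1}\ge\Big(\frac kM\Big)^r.$$

So the sequence is at least $4^{-r}$ after $M/4-1$ steps. By the second choice, it is at least $2^{-2r/\gamma_0^j}$ after $j$ further steps. Therefore $a_L>1/2$, where $L=M/4+\lfloor\log_{\gamma_0}2r\rfloor$.

Now fix a key and a state $x$. Let $a_t$ be the density of the set of states within distance $t$ of $x$. The first inequality in (4) gives $a_L>1/2$. Suppose $a_{2L}<1$. Then $1-a_{2L}\ge M^{-r}$, and the second inequality in (4) shows that the reversed sequence $1-a_{2L},\,1-a_{2L-1},\ldots$ is of the same kind. This gives $1-a_L>1/2$, a contradiction. Hence $\Delta(b,r)\le2L$, which proves the upper bounds in (5) and (6).

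*A slow key.* Order the coordinates so that the $r$ most significant bits are the first bits of blocks $1,\ldots,r$, in that order. List the values of $\rho$, with multiplicity, as $d_0\le d_1\le\cdots\le d_{2^n-1}$. Since $\rho(y)\ge y$, we have $d_j\ge j$. Choose the key so that $D(g(j))=d_j$, and let $\Delta$ be the diameter of its network.

If $r=1$, then $d_j\le j+1$. By Lemma 4, each step raises the rank by at most one. Thus $\Delta(n,1)=2^n-1$.

*First lower bound.* Put $\kappa=1+4/M$. For $k'\le r$, the fraction of the values $d_j$ whose top $k'$ bits vanish is

$$(1/2-1/M)^{k'}\ge2^{-\kappa k'}.$$

Here we used $1-u\ge4^{-u}$ on $[0,\frac12]$. Consequently, if the top $k\le r$ bits of $x$ vanish, then the top $\lfloor k/\kappa\rfloor$ bits of $D(x)$ vanish. The same bits then vanish in every successor of $x$. Also, the top $r$ bits of $d_0$ vanish.

Define $k_1=r$ and $k_{t+1}=\lfloor k_t/\kappa\rfloor$. For $t\ge1$, the top $k_t$ bits vanish in all states within distance $t$ of $\mathbf 0$. Hence $k_\Delta=0$. For $b=2$, we have $\kappa=2$, and the lower bound in (6) follows.

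In general, $c=1+M/4$ satisfies $k_{t+1}+c\ge(k_t+c)/\kappa$. Hence $\kappa^{\Delta-1}\ge1+r/c\ge1+2r/M$. Since $\ln\kappa\le4/M$, this gives the first lower bound in (5).

*Second lower bound.* Fix an integer $0\le k<k_*$, and put

$$w=2(k+1)2^{n-k}/M\le2^{n-k}/24.$$

We claim that for each $z\le2^{n-k}$, at most $w$ vectors $y$ satisfy $y<z\le\rho(y)$. Such a $y$ has a zero block. Let the first one be block $i$.

- If $i\le k$, then the top $k$ bits and block $i$ of $y$ vanish. This leaves $2^{n-k+1}/M$ choices for each $i$.
- If $i>k$, then $y$ and $\rho(y)$ share their top $i-1$ bits, which must also be those of $z$. This leaves at most $2^{n-i+1}/M$ choices.

Summing over $i$ proves the claim.

For $j<2^{n-k-1}$, apply the claim with $z=j+\lfloor w\rfloor+1$. At least $j+1$ values of $\rho$ are then below $z$, so $d_j\le j+w$. By Lemma 4, a step from rank $j$ raises the rank by at most $3w$.

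A path from rank $0$ to rank $2^n-1$ must cross the interval $[2^{n-k-2},2^{n-k-1})$. The number of its steps that start in this interval is at least

$$\frac{2^{n-k-2}}{3w}-1=\frac M{24(k+1)}-1\ge\frac M{48(k+1)}.$$

These intervals are disjoint. Summing over $k$ gives the second lower bound in (5).

*Order of growth.* The upper bound is $O(M\log2r)$. Since $(1+2r/M)(1+k_*)\ge r/24$, the two lower bounds together give $\Omega(M\log r)$ for all large $r$. For bounded $r$, the second gives $\Omega(M)$ when $M\ge64$, and $\Delta\ge1$ suffices otherwise. ∎

By Lemma 1, the pair guard $\rho_2$ replaces the waiting time $2^n$ of [7] by $2\lfloor\log_2n\rfloor+2$, for every key. The single guard $\rho_n$ shows that chaos for every key does not by itself allow such a reduction.

The same estimates limit degradation when the core is not invertible.

**Corollary 2.** *In (2), take $\rho=\rho_2$, and let $\pi$ be any map with at most $\delta$ preimages per value. Then every nonempty closed set contains at least $2^n/\delta$ states.*

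*Proof.* Let $S$ be closed, and put $A={\downarrow}D(S)$. Lemmas 2 and 3 give $\mu(S)/\delta\le\nu(A)\le\mu(A)^2\le\mu(S)^2$. ∎

## IV. Invariant Distribution of a Class of Keyed HDDCS

Take $\rho=\rho_2$ and $n=2r$, and let the controls be independent and uniform. The states form a Markov chain whose matrix $P$ has row $x$ uniform on $C(x)$. By Corollary 1, it has a unique invariant distribution $\mu_*$.

A random key is *3-wise independent* if it maps any three distinct states to a uniformly distributed triple of distinct states. A uniformly random invertible affine map over $\mathrm{GF}(2)$ has this property, because any three distinct points are affinely independent. So does its composition with any fixed permutation.

For a row vector $v$, put $|v|^2=\sum_zv(z)^2$ and $\|v\|=2^{n/2}|v|$. The total variation distance between distributions $v$ and $\mu$ is at most $\frac12\|v-\mu\|$. We write $\delta_x$ for the point mass at $x$.

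### A. Comparison with the averaged chain

Let $q_y$ be uniform on ${\downarrow}\rho(y)$, and let $\bar q$ be the average of $q_y$ over $y$. Define

$$T(x,z)=\bar q(x\oplus z),\qquad H=P-T.$$

The character $(-1)^{u\cdot x}$ is an eigenvector of $T$. Its eigenvalue is the probability that $\rho(y)\wedge u=\mathbf 0$ for uniform $y$. Each block contributes a factor $1$, $1/4$ or $0$, according as $u$ has zero, one or two ones in it. Parseval's identity therefore gives

$$\|vT\|\le\tfrac14\|v\|\qquad\text{if }\textstyle\sum_zv(z)=0,\tag{7}$$

and, for every distribution $v$ and every $t\ge1$,

$$\|vT^t-\mu\|^2=\|vT^t\|^2-1\le(1+2\cdot16^{-t})^r-1.\tag{8}$$

**Lemma 5.** *Let $r\ge2$. For a 3-wise independent key,*

$$\mathbb E\sum_x|\delta_xPH|^2\le8(9/16)^r.$$

*Proof.* Put $Q=2^n$, $\theta=3/8$ and $h_y=q_y-\bar q$. Each block of $\rho(y)$ has one or two ones, with equal probability. Hence $|q_y|^2\le2^{-r}$, and the averages of $|q_y|^2$ and $|q_y|^4$ over $y$ are $\theta^r$ and $(5/32)^r$. It follows that

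$$\sum_yh_y=0,\qquad\sum_y|h_y|^2\le Q\theta^r,\qquad|h_y|^2\le|q_y|^2+|\bar q|^2\le2\cdot2^{-r}.$$

Write $h_y^z$ for the translate of $h_y$ by $z$. Row $z$ of $H$ is $H_z=h^z_{\pi(z)}$.

Fix $x$ and condition on $\pi(x)=y_0$. This fixes $C(x)$ and its size $c=|q_{y_0}|^{-2}$, and

$$\delta_xPH=\frac1c\sum_{z\in C(x)}H_z.$$

For $z\ne x$, the conditional mean of $|H_z|^2$ is at most $Q\theta^r/(Q-1)$. For distinct $z,z'\ne x$, 3-wise independence and $\sum_{y\ne y_0}h_y=-h_{y_0}$ show that the conditional mean of $\langle H_z,H_{z'}\rangle$ equals

$$\frac{\langle h^z_{y_0},h^{z'}_{y_0}\rangle-\sum_{y\ne y_0}\langle h^z_y,h^{z'}_y\rangle}{(Q-1)(Q-2)}.$$

By the Cauchy–Schwarz inequality, the numerator is at most $Q\theta^r$. Thus the conditional mean of $\big|\sum_{z\in C(x)\setminus\{x\}}H_z\big|^2$ is at most

$$\frac{(c-1)Q\theta^r}{Q-1}\Big(1+\frac{c-2}{Q-2}\Big)\le2c\theta^r.$$

Now restore the term $z=x$ using $|u+v|^2\le2|u|^2+2|v|^2$, and average over $y_0$:

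$$\mathbb E|\delta_xPH|^2\le4\theta^r\,\mathbb E c^{-1}+4\cdot2^{-r}\,\mathbb E c^{-2}=4(9/64)^r+4(5/64)^r\le8(9/64)^r.$$

Summing over the $4^r$ states completes the proof. ∎

### B. Convergence to a nearly uniform distribution

**Theorem 3.** *Let $n=2r\ge34$, and let the key be 3-wise independent. With probability at least $1-8(15/16)^n$ over the key,*

$$\|\mu_*-\mu\|\le2(4/5)^r,\tag{9}$$

*and, simultaneously for all initial states $x$ and all $t\ge1$,*

$$\|\delta_xP^{t+4}-\mu\|\le\sqrt{\exp(n16^{-t})-1}+3(0.91)^r.\tag{10}$$

*Proof.* Put $\lambda=(4/5)^r$. By Lemma 5 and Markov's inequality, the Frobenius norm of $PH$ exceeds $\lambda$ with probability at most $8(225/256)^r=8(15/16)^n$. Fix a key for which it does not. Then

$$\|vPH\|\le\lambda\|v\|\quad\text{for all }v.$$

Every vector $vPH$ has sum zero, since the rows of $H$ do.

Invariance gives $\mu_*-\mu=(\mu_*-\mu)T+\mu_*PH$. By (7), the number $\eta=\|\mu_*-\mu\|$ satisfies $\eta\le\eta/4+\lambda(1+\eta)$. Since $\lambda\le1/4$, (9) follows.

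Put $v_t=\delta_xP^t$. The set $C(x)$ has at least $2^r$ elements, so $\|v_1\|\le2^{r/2}$. From $v_3=v_2T+v_1PH$ and (8), we obtain

$$\|v_3\|\le(9/8)^{r/2}+\lambda2^{r/2}\le2\lambda2^{r/2}.$$

This holds for every initial state. By convexity, it also bounds $\|v_t\|$ for all $t\ge3$. Finally,

$$v_{t+4}=v_4T^t+\sum_{j=0}^{t-1}v_{j+3}PH\,T^{t-1-j}.$$

By (8), the first term is within $\sqrt{\exp(n16^{-t})-1}$ of $\mu$. By (7), the sum has norm at most

$$\tfrac43\cdot2\lambda^22^{r/2}=\tfrac83(0.64\sqrt2)^r\le3(0.91)^r.$$

This proves (10). ∎

Thus, for any fixed accuracy and all large $n$, it takes at most $\frac14\log_2n+O(1)$ steps to come within that accuracy of the uniform distribution, from every initial state.

## V. Application to a Three-Dimensional System

Take $m=3$ and $N=32$, as in the circuit of [4]. Let $\Phi$ be any bijection of three words, for example the Hénon-type map

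$$\Phi(x_1,x_2,x_3)=\big(x_2,\ x_3,\ (x_1+x_2^2+x_3)\bmod2^{32}\big).$$

Choose an invertible binary $96\times96$ matrix $\Lambda$ and a vector $c\in\mathbb B^{96}$. Let $\tau$ exchange the two bits of each pair, so that $\rho_2(w)=w\vee\overline{\tau w}$. The system is

$$w=\Phi(\Lambda x^{t-1}\oplus c),\qquad x^t=x^{t-1}\oplus\big(s^t\wedge(w\vee\overline{\tau w})\big).$$

The guard costs one two-input gate per bit. The theorems give the following guarantees.

- For every $\Phi$, $\Lambda$ and $c$, the system is Devaney chaotic. Any of its $2^{96}$ states can be steered to any other in at most 14 steps.
- Every point of $\mathcal E$ is within $3\cdot2^{-32k}$ of a periodic point of period at most $k+14$.
- For every $\Phi$, more than 98% of the pairs $(\Lambda,c)$ give an invariant distribution within $3\times10^{-5}$ of uniform in total variation. For these pairs, the distribution after eight steps is within $0.04$ of uniform, from every initial state.

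The block size matters. If each 32-bit word were guarded as a single block, (5) would give a permutation whose network has diameter above $10^8$.

These figures are evaluations of the proved bounds, and no simulation or hardware experiment is reported. As in [4], the theory assumes an unrestricted external control source. No claim of cryptographic security is made.

## VI. Conclusion

The chaos theorem for HDDCS has been made unconditional for systems with an arbitrary bijective core, and the output stages for which this is possible have been characterized exactly. For block guards, the worst-case time scale is $\Theta(2^b\log2r)$. The pair guard reduces it from exponential to logarithmic in the number of bits for every key. For almost every affine key, it also gives rapid convergence to a nearly uniform distribution.

## References

[1] S. Li, G. Chen, and X. Mou, "On the dynamical degradation of digital piecewise linear chaotic maps," *Int. J. Bifurcation Chaos*, vol. 15, no. 10, pp. 3119–3151, 2005.

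[2] C. Li, B. Feng, S. Li, J. Kurths, and G. Chen, "Dynamic analysis of digital chaotic maps via state-mapping networks," *IEEE Trans. Circuits Syst. I*, 2019; arXiv:1410.7694.

[3] C. Guyeux and J. M. Bahi, "Hash functions using chaotic iterations," *J. Algorithms Comput. Technol.*, vol. 4, no. 2, pp. 167–182, 2010.

[4] Q. Wang, S. Yu, C. Li, J. Lü, X. Fang, C. Guyeux, and J. M. Bahi, "Theoretical design and FPGA-based implementation of higher-dimensional digital chaotic systems," *IEEE Trans. Circuits Syst. I*, vol. 63, no. 3, pp. 401–412, 2016.

[5] J. M. Bahi, J.-F. Couchot, C. Guyeux, and A. Richard, "On the link between strongly connected iteration graphs and chaotic Boolean discrete-time dynamical systems," in *Proc. FCT*, 2011; arXiv:1112.1684.

[6] S. Contassot-Vivier, J.-F. Couchot, C. Guyeux, and P.-C. Héam, "Random walk in a N-cube without Hamiltonian cycle to chaotic pseudorandom number generation: Theoretical and practical considerations," *Int. J. Bifurcation Chaos*, 2017; arXiv:1702.02533.

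[7] Q. Wang, S. Yu, C. Guyeux, and W. Wang, "Constructing higher-dimensional digital chaotic systems via loop-state contraction algorithm," *IEEE Trans. Circuits Syst. I*, 2021; arXiv:2104.01743.

[8] V. Chvátal, "On Hamilton's ideals," *J. Combin. Theory Ser. B*, vol. 12, pp. 163–168, 1972.

[9] B. Bollobás and A. J. Radcliffe, "Defect Sauer results," *J. Combin. Theory Ser. A*, vol. 72, pp. 189–208, 1995.

[10] J. Chalopin, V. Chepoi, S. Moran, and M. K. Warmuth, "Unlabeled sample compression schemes and corner peelings for ample and maximum classes," arXiv:1812.02099.

[11] P. Hall, "On representatives of subsets," *J. London Math. Soc.*, vol. 10, pp. 26–30, 1935.

[12] T. Szabó and E. Welzl, "Unique sink orientations of cubes," in *Proc. IEEE FOCS*, 2001, pp. 547–555.

[13] A. Richard, "Fixed point theorems for Boolean networks expressed in terms of forbidden subnetworks," *Theoret. Comput. Sci.*, 2015; arXiv:1302.6346.

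[14] G. Grimmett, *Percolation*, 2nd ed. Berlin: Springer, 1999, ch. 2.

[15] S. Chatterjee and P. Diaconis, "Speeding up Markov chains with deterministic jumps," arXiv:2004.11491.

[16] A. Ben-Hamou and Y. Peres, "Cutoff for permuted Markov chains," arXiv:2104.03568.

[17] J. Banks, J. Brooks, G. Cairns, G. Davis, and P. Stacey, "On Devaney's definition of chaos," *Amer. Math. Monthly*, vol. 99, no. 4, pp. 332–334, 1992.
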